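\documentclass{article}
\usepackage{amsmath,amssymb,latexsym,a4}
\newcommand{\qed}{\unskip\nobreak\hfill\mbox{ $\Box$}\par\medskip}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\D}{\partial}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Irr}{\operatorname{Irr}}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\newtheorem{proposition}[subsection]{Proposition}

\title{Absolute irreducibility of A-hypergeometric systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which A-hypergeometric systems, confluent or not, remain irreducible over the field of algebraic functions. For an indecomposable non-resonant system there are exactly three exceptions: systems of Kummer type, systems coming from the roots of a polynomial in one variable, and systems with only algebraic solutions. In the non-confluent case the other systems remain absolutely irreducible as ordinary differential equations in any one variable.
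\end{abstract}

\section{Introduction}
Consider a set $A=\{a_1,\ldots,a_N\}$ of distinct vectors which generate $\Z^r$, and a vector $\alpha\in\C^r$. We also write $A$ for the matrix with columns $a_j$. Its kernel $L\subset\Z^N$ has rank $d=N-r$. The system $H_A(\alpha)$ of Gel'fand, Kapranov and Zelevinsky \cite{GKZ89} consists of the equations
$$\sum_{j=1}^Na_j\theta_j\Phi=\alpha\Phi,\qquad
\prod_{l_j>0}\D_j^{l_j}\Phi=\prod_{l_j<0}\D_j^{-l_j}\Phi\quad(l\in L),$$
where $\D_j=\D/\D v_j$ and $\theta_j=v_j\D_j$. We call $A$ {\it homogeneous} if some linear form $h$ equals $1$ on $A$. This is the non-confluent case, and we do not restrict ourselves to it.

Put $K=\C(v_1,\ldots,v_N)$ and let $M$ be the $K[\D]$-module defined by $H_A(\alpha)$. The system is {\it non-resonant} if $\alpha+\Z^r$ does not meet the complex span of any proper face of the cone generated by $A$. In that case $n=\dim_KM$ is the normalised volume of the convex hull of $A\cup\{0\}$, see \cite{Ad}.

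We call $A$ {\it decomposable} if it is a disjoint union of two non-empty sets whose spans meet only in $0$. Then $M$ is the exterior product of two smaller systems, and the questions studied here reduce to the factors. A one-point set gives a system of rank one. So it is enough to treat indecomposable sets with $N\ge2$. For these the following is known.

\begin{theorem}[GKZ, Beukers, Saito, Schulze--Walther]\label{known}
Let $A$ be indecomposable and $N\ge2$. Then $M$ is irreducible if and only if $H_A(\alpha)$ is non-resonant.
\end{theorem}

For homogeneous $A$, irreducibility goes back to \cite[Thm 2.11]{GKZ90}. Beukers \cite{B11} found an elementary proof, and proved the converse in the Cohen--Macaulay case. The general statement is in \cite{SW12}, and its analogue over the Weyl algebra is in \cite{Sai}.

An irreducible system can still split after an algebraic extension of $K$. For example, if $\zeta$ is a root of $v_1+v_2\zeta+\cdots+v_N\zeta^{N-1}$ and $\mu\notin\Z$, then $\zeta^\mu$ solves a non-resonant system of rank $N-1$. It also solves first order equations with algebraic coefficients. We call $H_A(\alpha)$ {\it absolutely irreducible} if $\overline K\otimes_KM$ is irreducible. Equivalently, the identity component $G^0$ of the differential Galois group $G$ acts irreducibly on the solutions. This is also known as Lie irreducibility. Our aim is to replace $K$ by $\overline K$ in Theorem \ref{known}.

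To describe the exceptions, write $e(z)=\exp(2\pi iz)$, coordinatewise for vectors, and put
$$S=\{s\in\C^N\mid As=\alpha\},\qquad X=e(S)\subset(\C^*)^N.$$
The set $X$ is a coset of the torus $X_0=e(L\otimes\C)$. A {\it character of weight} $b\in L^*=\operatorname{Hom}(L,\Z)$ is a function $\chi:X\to\C^*$ with $\chi(x\,e(l))=\chi(x)e(b(l))$ for $l\in L\otimes\C$. The coordinate $x_j$ is a character of weight $b_j:l\mapsto l_j$. Let $D_j\subset X$ be the divisor $x_j=1$. For each open half-line $R\subset L^*\otimes\R$ from the origin put
$$D_R=\sum_{b_j\in R}D_j.$$

\begin{definition}
The system is of {\rm Kummer type} if translation by some element $\ne1$ of $X_0$ preserves every $D_R$. It is of {\rm root type} if there are $d+2$ non-constant characters $\chi_\nu$ with product $1$ such that, for every $R$, the divisor $D_R$ is the sum of the divisors $\chi_\nu=1$ over those $\nu$ for which the weight of $\chi_\nu$ lies in $R$.
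\end{definition}

Root type means that the multiplication formula for $\Gamma$ turns the system into that of $\zeta^\mu$, for a polynomial with a prescribed set of exponents.

\begin{theorem}\label{main}
Let $A$ be indecomposable, $N\ge2$, and let $H_A(\alpha)$ be non-resonant. Then $H_A(\alpha)$ fails to be absolutely irreducible if and only if at least one of the following holds:
\begin{enumerate}
\item it is of Kummer type;
\item it is of root type;
\item all its solutions are algebraic.
\end{enumerate}
\end{theorem}

Case 2 requires $A$ to be homogeneous. Case 3 requires in addition that $\alpha\in\Q^r$, and for saturated $A$ it is decided by the combinatorial criterion of \cite{B10}. Thus a confluent indecomposable system is absolutely irreducible exactly when it is non-resonant and not of Kummer type. If $r\ge3$ and the $b_j$ lie on distinct half-lines, cases 1 and 2 do not occur for any $\alpha$.

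In the homogeneous case one derivation is enough. By a {\it $j$-line} we mean a line parallel to the $v_j$-axis whose other coordinates are very general.

\begin{theorem}\label{onevar}
Let $A$ be homogeneous and indecomposable, $N\ge2$, and let $H_A(\alpha)$ be absolutely irreducible. Then, for every $j$, the ordinary differential equation of order $n$ obtained by restriction to a $j$-line is absolutely irreducible.
\end{theorem}

We do not know whether Theorem \ref{onevar} extends to confluent systems.

For $d=1$, Theorem \ref{main} is contained in the work of Beukers and Heckman \cite{BH} and Katz \cite[Ch.~3]{Ka}, where root type appears as Belyi induction. Sasaki \cite{Sas} treated Appell's systems with general parameters, and Goto and Koike \cite{GK} treated Lauricella's $F_C$. The arguments of \cite{BH,GK} rest on a reflection in the monodromy group, which is not available for general $A$. We use instead an index formula on every $j$-line (Proposition \ref{index}). Combining such a formula with the Riemann--Hurwitz formula is an idea from the one-variable case \cite[\S3.5]{Ka}. Both theorems are proved in Section \ref{proofs}.

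\section{The singular locus}
From now on $A$ is indecomposable, $N\ge2$ and $H_A(\alpha)$ is non-resonant. We identify subsets of $A$ with sets of indices. A {\it circuit} is a minimal dependent subset. By elementary matroid theory, a family of vectors is indecomposable if and only if any two members lie in a common circuit, and $A$ is indecomposable if and only if the family $(b_j)$ is. In particular all $b_j$ are non-zero, and $n\ge2$.

Let $\M$ be the module over the Weyl algebra defined by $H_A(\alpha)$. We use two known results.

\begin{itemize}
\item[(I)] (\cite{Sai}, \cite[\S3]{SW09}, \cite[\S2]{SW12}.) The module $\M$ is simple and holonomic. It is the Fourier transform of the direct image of the rank one connection $t^{-\alpha}$ under the map $(\C^*)^r\to\C^N$, $t\mapsto(t^{a_j})_j$. Every $\D_j$ acts bijectively on $\M$. Right multiplication by $\D_j$ is an isomorphism from the module with parameter $\alpha-a_j$ to $\M$.

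\item[(II)] (\cite[\S3]{Ad}, \cite{SW08}.) For a face $F$ of the convex hull of $A\cup\{0\}$ which does not contain $0$, let $\Lambda_F$ be the closure of the set of $(v,\xi)$ with
$$\xi_j=t^{a_j}\ (j\in F),\qquad\xi_j=0\ (j\notin F),\qquad\sum_jv_j\xi_ja_j=0$$
for some $t\in(\C^*)^r$. The characteristic variety of $\M$ is a union of varieties $\Lambda_F$. If $A$ is homogeneous, all of them occur.
\end{itemize}

By (I), $\M$ is the minimal extension of the connection $M$, and it lies in every non-zero submodule of $M$ over the Weyl algebra. By (II), each hypersurface in the singular locus is the projection of some $\Lambda_F$. We call its irreducible equation $\Delta_F$ a {\it singular factor}. It involves exactly the variables $v_j$ with $j\in F$. It is homogeneous, both in the usual sense and for the grading $\deg v_j=a_j$. If $F=\{j\}$ then $\Delta_F=v_j$. Otherwise $F$ is indecomposable, since a decomposition would make the projection of $\Lambda_F$ a product of two proper subvarieties.

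\begin{lemma}\label{full}
Suppose a singular factor $\Delta_F$ involves all variables. Then $A$ is homogeneous and $\Lambda_F$ has multiplicity one, so the local monodromy $\sigma$ around $\Delta_F=0$ has $\operatorname{rank}(\sigma-1)\le1$. If $\det\sigma=-1$, then $2h(\alpha)\in\Z$, and $h(\alpha)\in\Z$ when $r=2$.
\end{lemma}

{\bf Proof}. We have $F=A$, so $A$ is homogeneous. Where all $\xi_j\ne0$, the symbols of the equations define the smooth scheme $(\C^*)^r\times(L\otimes\C)$. This gives the multiplicity. For the last statement we may assume that $h$ is the first coordinate and $h(\alpha)\notin\Z$. The solutions are then the Euler integrals of $f^{h(\alpha)}$ times a monomial, where $f=\sum v_jt^{a_j}$ with $t_1=1$, see \cite[Thm 2.10]{GKZ90}. At a general zero of $\Delta_A$ the hypersurface $f=0$ in $(\C^*)^{r-1}$ acquires one ordinary double point. The Picard--Lefschetz formula gives $\det\sigma=(-1)^{r-1}e(h(\alpha))$.
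\qed

\begin{lemma}\label{regular}
The module $M$ is regular singular if and only if $A$ is homogeneous.
\end{lemma}

{\bf Proof}. Sufficiency is Hotta's theorem \cite{Ho}. Necessity is in \cite{SW08} when the cone of $A$ is pointed, and here follows from (I). The singular locus is a cone, so the pull-back of $M$ under $v\mapsto cv$ has the same monodromy as $M$. If $M$ is regular, the two are isomorphic, and so are their minimal extensions. Hence the support of $\M$ over $\C[\D]$, which is the closure of $\{(t^{a_j})_j\}$, is a cone. This means that $A$ is homogeneous.
\qed

\section{Series solutions}
Put $\varphi(s)=\prod_j\Gamma(s_j+1)^{-1}$. For $x=e(\gamma)$ with $\gamma\in S$ define the formal series
$$\Phi_x=\sum_{u\in\gamma+L}\varphi(u)v^u.$$
It is a formal solution of $H_A(\alpha)$. Let $I(x)=\{j\mid x_j=1\}$. The support of $\Phi_x$ is given by the inequalities $u_j\ge0$ for $j\in I(x)$. Part (a) below is essentially the full support property from \cite[\S4]{B11}.

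\begin{lemma}\label{series}
{\rm(a)} Non-resonance is equivalent to the following condition: for every $x\in X$ there is an $l\in L$ with $l_j>0$ for all $j\in I(x)$. In particular $\Phi_x\ne0$.

{\rm(b)} Every formal solution with support in $\gamma+\Z^N$ is a multiple of $\Phi_x$.
\end{lemma}

{\bf Proof}. (a) There is no such $l$ if and only if the $b_j$ with $j\in I(x)$ satisfy a non-trivial relation with non-negative coefficients. The relations among the $b_j$ are $\sum\ell(a_j)b_j=0$, with $\ell$ a linear form on $\R^r$. So this happens if and only if $I(x)$ contains the complement of a proper face of the cone of $A$. The existence of such an $x$ is resonance.

(b) By (I), a solution extends to a family of solutions $\Psi_\beta$ of $H_A(\beta)$, for $\beta\in\alpha+\Z^r$, with support in $\gamma+\Z^N$ and $\D_j\Psi_\beta=\Psi_{\beta-a_j}$. Their supports are disjoint. Their sum $\Psi$ satisfies $\D_j\Psi=\Psi$ for all $j$, so its coefficients are proportional to $\varphi(u)$.
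\qed

We regard $\rho\in\R^N$ also as a linear form on $L$, and call it {\it generic} if its coordinates are linearly independent over $\Q$. Let $\Sigma_\rho$ be the set of $x\in X$ such that $\rho$ lies in the cone spanned by the $b_j$ with $j\in I(x)$. For generic $\rho$ and small $t>0$, the torus $|v_j|=t^{\rho_j}$ avoids any given hypersurface. Its coordinate loops act on the solutions by commuting operators $g_1,\ldots,g_N$. If $\rho$ is close to minus the $j$-th unit vector, the loop $g_j$ encloses all finite singular points of its line.

\begin{lemma}\label{eigen}
If $A$ is homogeneous and $\rho$ is generic, the joint eigenvalues of $g_1,\ldots,g_N$ are the points $x\in\Sigma_\rho$. The eigenspace of $x$ is spanned by $\Phi_x$.
\end{lemma}

{\bf Proof}. A joint eigenvector is a monomial times a Laurent series, hence a multiple of some $\Phi_x$. Since $\sum l_j=0$ on $L$, Stirling's formula shows that the non-zero coefficients of $\Phi_x$ grow and decay at most exponentially. So $\Phi_x$ converges for all small $t$ if and only if $\rho$ is positive on the non-zero vectors of the cone $\{l\mid l_j\ge0,\ j\in I(x)\}$. This is the condition $x\in\Sigma_\rho$.
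\qed

\section{Kummer type and root type}
The next lemma uses the description of hypergeometric modules by their Mellin transforms, as in \cite{LS}. Let $Y=\operatorname{Spec}\C[v^l\mid l\in L]$.

\begin{lemma}\label{gauss}
{\rm(a)} Up to a twist by a monomial with complex exponents, $M$ is the pull-back of a module on $Y$. Up to such twists and translations of $Y$, this module depends only on $X$ and the divisors $D_R$.

{\rm(b)} The system is of Kummer type if and only if $v^\kappa\otimes M\cong M$ for some $\kappa\in\Q^N\setminus\Z^N$.
\end{lemma}

{\bf Proof}. The degree zero part $\M_0$ of $\M[v_1^{-1},\ldots,v_N^{-1}]$ is a simple module over the ring generated by the $\theta_j$ and the $v^l$ with $l\in L$. After a choice of base point in $S$, the quotient of this ring by the Euler equations is the ring of differential operators on $Y$. This gives the first assertion.

The same ring acts on meromorphic functions on $S$ by
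$$(\theta_j\psi)(s)=s_j\psi(s),\qquad(v^l\psi)(s)=\psi(s-l).$$
Since the $\Phi_x$ are solutions, $1\mapsto\varphi$ embeds $\M_0$ in $\C(S)\varphi$. Any two non-zero submodules of $\C(S)\varphi$ meet, so $\M_0$ is its only simple submodule. Thus $\M_0$ and $\C(S)\varphi$ determine each other. By the multiplication formula, $\varphi$ is an exponential function times a product of factors $1/\Gamma(\lambda(s))$, where each $\lambda$ is affine with primitive linear part. There is one factor for each component of each $D_R$, counted with multiplicity. The component and $R$ determine $\lambda$ up to an integer. An exponential factor corresponds to a translation of $Y$, and (a) follows.

In (b), an isomorphism forces $A\kappa\in\Z^r$ by the Euler equations, so we may take $\kappa\in L\otimes\Q$. Then $v^\kappa\otimes M\cong M$ if and only if $\varphi(s+\kappa)/\varphi(s)$ is a rational function times an $L$-periodic one. This holds if $e(\kappa)$ preserves every $D_R$. Note that the group of such translations is finite, because the $b_j$ span $L^*$.

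Conversely, let $\lambda$ have primitive linear part in $R$. The order of $\varphi$ along $\lambda=m$ is the multiplicity of $e(\lambda)=1$ in $D_R$ for integers $m\ll0$, and in $D_{-R}$ for $m\gg0$. Rational and periodic factors do not change the difference of these two numbers. One of the two is zero by Lemma \ref{series}(a). So an isomorphism implies that $e(\kappa)$ preserves every $D_R$.
\qed

\begin{lemma}\label{merge}
Suppose the system is not of Kummer type. Let $\chi_1,\ldots,\chi_{N'}$ be characters of non-zero weights $b'_\nu$ such that $D_R=\sum_{b'_\nu\in R}\{\chi_\nu=1\}$ for all $R$. Then $(\chi_\nu)$ identifies $X$ and its divisors $D_R$ with those of a non-resonant system $H_{A'}(\alpha')$, where $A'$ is an indecomposable set of $N'$ distinct vectors generating $\Z^{N'-d}$. If $\sum b'_\nu=0$, then $A'$ is homogeneous and $\prod\chi_\nu=e(h(\alpha'))$.
\end{lemma}

{\bf Proof}. The $b'_\nu$ generate $L^*$, since otherwise their common kernel in $X_0$ would give Kummer type. So they embed $L$ in $\Z^{N'}$ with free quotient. Let $A'$ consist of the images of the unit vectors in this quotient. The image of $X$ is a coset of the corresponding torus, which defines $\alpha'$ modulo the lattice. Non-resonance follows from Lemma \ref{series}(a). Indecomposability holds because the $b'_\nu$ and the $b_j$ occupy the same half-lines.

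Counting the components of $D_R$ shows that the $b'_\nu$ in $R$ and the $b_j$ in $R$ have the same sum. Hence a relation $a'_\nu=a'_\mu$ would give an $l\in L$ whose only non-zero entries are one $1$ and one $-1$. This is impossible. The last statement is immediate.
\qed

\begin{proposition}\label{suff}
Systems of Kummer type or of root type are not absolutely irreducible.
\end{proposition}

{\bf Proof}. For Kummer type, Lemma \ref{gauss}(b) gives a horizontal endomorphism of $\overline K\otimes M$ of the form $v^\kappa P$ with $P\in\End_K(M)$. It is not a constant, because $v^\kappa\notin K$.

Suppose the system is of root type and not of Kummer type. By Lemmas \ref{gauss} and \ref{merge} we may assume $a_j=(1,p_j)$ and $\alpha=(0,-\mu)$. If $\sum v_j\zeta^{p_j}=0$, then $\zeta^\mu$ is a solution (this is classical, see \cite{St}). Its logarithmic derivatives are algebraic, so $\overline K\otimes M$ has a quotient of rank one.
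\qed

\section{Restriction to lines}
Put $K_j=\C(v_i\mid i\ne j)$. All our objects are defined over a countable field. Therefore a rational homomorphism or isomorphism exists on a $j$-line if and only if one exists over $\overline{K_j}(v_j)$.

For a connection $U$ on a curve and a point $c$, let $\Irr_c(U)$ be the irregularity, and put
$$\delta_c(U)=\operatorname{rank}U-\dim\{\mbox{horizontal formal Laurent sections at }c\}+\Irr_c(U).$$
This is the multiplicity of the minimal extension at $c$. At a regular singularity with monodromy $\sigma$ it equals $\operatorname{rank}(\sigma-1)$. On a $j$-line, $\delta_c(M)>0$ exactly at the zeros of the singular factors.

\begin{proposition}\label{index}
On a $j$-line, $\sum_{c\in\C}\delta_c(M)+\Irr_\infty(M)=n$.
\end{proposition}

{\bf Proof}. Restriction to a general fibre commutes with minimal extension. The operator $\D_j$ is a $\C[v_i\mid i\ne j]$-linear automorphism of $\M$, so it remains bijective on the restriction. Thus the minimal extension on the affine line has Euler characteristic $0$. By the Euler--Poincar\'e formula \cite[\S2.9]{Ka}, this characteristic is $n-\sum_c\delta_c-\Irr_\infty$.
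\qed

\begin{proposition}\label{linked}
Suppose $M$ is regular singular on a $j$-line, infinity included. Then for every $i\ne j$ some singular factor involves both $v_i$ and $v_j$.
\end{proposition}

{\bf Proof}. Let $g$ be the product of the singular factors that involve $v_j$, and suppose $g$ is free of $v_i$. Then the monodromy on the $j$-line does not change when $v_i$ moves. By regularity, $M\cong K\otimes_{K_i}M_c$ as $K[\D_j]$-modules, where $M_c$ is the restriction to a very general hyperplane $v_i=c$. As a function of $v_j$, this isomorphism has poles only at zeros of $g$. So it maps some non-zero element of $M_c$ into $K_j\otimes\M$. Clearing denominators, we obtain $0\ne m\in\M$ and a non-zero operator
$$P=\sum_uv^uq_u(\theta_j),\qquad u\in\Z^N,\ u_i=0,$$
with $Pm=0$.

Choose $l\in L$ whose support is a circuit containing $i$ and $j$. Choose a set $I_0$ of $d-1$ indices outside this support such that the $b_s$ with $s\in I_0$ are independent. Take $\gamma\in S$ with $\gamma_s=0$ for $s\in I_0$. Moving $\gamma$ along $\C l$, we can arrange that no $q_u$ vanishes on $\gamma_j+\Z$. Finally take $\rho\in\R^N$ whose integer relations are exactly the multiples of $l$, and which on $L$ is a positive combination of the $b_s$ with $s\in I_0$.

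Since $\M$ is simple, $m\Phi_{e(\gamma)}\ne0$. The weight $\rho$ attains a minimum on the support of this series, at $u'$ say. The monomials $v^u$ in $P$ have distinct weights, because $l_i\ne0$. If $v^u$ is the lowest, then $v^{u+u'}$ has a non-zero coefficient in $Pm\Phi_{e(\gamma)}$. This contradicts $Pm=0$.
\qed

\begin{corollary}\label{two}
{\rm(a)} If $M$ is regular singular on a $j$-line, then $\delta_c(M)<n$ for all $c\in\C$.

{\rm(b)} If $A$ is homogeneous and the monodromy group is finite modulo scalars, then all solutions are algebraic.
\end{corollary}

{\bf Proof}. (a) Otherwise there is only one finite singular point. Its singular factor involves all variables, and Lemma \ref{full} gives $n=1$.

(b) By (a), the local monodromy around each singular factor has an eigenvalue $1$, so it has finite order. These loops generate the fundamental group. Hence the determinant has finite order and the monodromy group is finite. Now use regularity.
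\qed

\section{Induced systems}
A $K$-subalgebra of $\End_K(M)$ is called {\it differential} if it is stable under the derivations $[\D_j,\cdot]$. Such an algebra is semisimple. Indeed, its radical is the kernel of the trace form, so it is a differential ideal, and $M$ is irreducible. Its centre is a field, because central idempotents are horizontal.

Let $K'\ne K$ be a minimal differential subfield of $\End_K(M)$, of degree $k$. Then $M$ is the direct image of a module $M'$ of rank $m=n/k$ on a branched cover of $\C^N$. The permutation group of this cover is primitive. Its branch locus is defined by some of the singular factors. Let $J$ be the set of indices of the variables that occur in the branch locus.

\begin{proposition}\label{induced}
Suppose the system is not of Kummer type. Then $J=\{1,\ldots,N\}$, and one of the following holds:
\begin{itemize}
\item[\rm(a)] $A$ is homogeneous and $m=1$;
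\item[\rm(b)] over some affine $j$-line the cover is isomorphic to $\C^*$, and $M'$ is non-singular on it and regular at $0$ and $\infty$.
\end{itemize}
\end{proposition}

The proof requires two lemmas. The first deals with cyclic covers.

\begin{lemma}\label{cyclic}
Suppose $K'=K(z)$ with $z^k=\Delta^pQ$ and $0<p<k$. Here $\Delta$ is a singular factor, not a variable, of degree at most one in each variable, and $Q$ is a polynomial in the variables absent from $\Delta$. Then $\Delta$ involves all variables.
\end{lemma}

{\bf Proof}. Suppose $v_i$ is absent from $\Delta$, and let $\beta\ne0$ be the $A$-degree of $\Delta$. The family obtained by adjoining $\beta$ to $A$ is indecomposable, so it has a circuit through $\beta$ and $a_i$. Hence there is a basis $B\subset A$ in which $\beta$ has a non-zero coordinate at $a_i$. It follows that no monomial of $\Delta$ involves only the variables of $B$.

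Consider the open set of those $\rho\in\R^N$ which on $L$ are positive combinations of the $b_s$ with $s\notin B$. A monomial of $\Delta$ which had lowest weight for all these $\rho$ would have minimal degree, hence degree $0$, in each $v_s$ with $s\notin B$. So the set contains a $\rho$ for which the lowest part of $\Delta$ comes from an edge of the Newton polytope. This part is a monomial times $1-cy$, where $y=v^l$ and $l\in L$ has entries $0,\pm1$. We may assume that the integer relations of $\rho$ are the multiples of $l$. Put $Z_\pm=\{s\mid l_s=\pm1\}$. Then $|Z_+|=|Z_-|=g$ since $\Delta$ is homogeneous, and $g\ge2$ since the $a_j$ are distinct.

Let $\mathcal F\supset K$ be the differential field of series $\sum_uf_u(y)v^u$ with $u\in\Z^N$, $f_u\in\C(y)$ and $\rho\cdot u\to\infty$. Take $\gamma\in S$ with $\gamma_s=0$ for $s\notin B$. Then $\Phi_{e(\gamma)}\in v^\gamma\mathcal F$. Let $P\in K[\D]$ represent the image of $1\in M$ under the endomorphism $z$. Then
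$$(\Delta^pQ)^{-1/k}\,P\,\Phi_{e(\gamma)}$$
is again a non-zero solution. It lies in $v^{\gamma'}(1-cy)^q\mathcal F$ for some $\gamma'$, where $q=-p/k\notin\Z$. After expansion at $y=0$ it is a multiple of some $\Phi_x$, by Lemma \ref{series}(b). So for every $u\in S$ with $e(u)=x$,
$$F_u(y)=\sum_{\nu\in\Z}\varphi(u+\nu l)y^\nu\ \in\ (1-cy)^q\C(y).$$

Some $F_u$ is non-zero and has infinitely many terms with $\nu>0$. Therefore $u_s\notin\Z$ for $s\in Z_-$. Call $u$ admissible if no $u_s$ with $l_s=0$ is a negative integer. For admissible $u$ and integers $\nu$, the coefficient $\varphi(u+\nu l)$ is a non-zero constant times $(-1)^{g\nu}G_u(\nu)$, where
$$G_u(\nu)=\prod_{s\in Z_-}\Gamma(\nu-u_s)\Big/\prod_{s\in Z_+}\Gamma(\nu+u_s+1).$$
The hypergeometric equation of $F_u$ is singular only at $0$, $(-1)^g$ and $\infty$. So $c=(-1)^g$, and $F_u$ is a Laurent polynomial times $(1-cy)^{q'}$ with $q'\in q+\Z$. For large integers $\nu$ we find
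$$G_u(\nu)=\sum_ac_a\frac{\Gamma(\nu-a-q')}{\Gamma(\nu-a+1)},$$
a finite sum over integers $a$. The shift $\nu\mapsto\nu+1$ multiplies each side by a rational function, so the quotient of the two sides is periodic. By Stirling's formula it is $1$. Hence all poles of $G_u$ are simple and lie in $q+\Z$.

Fix $s_0\in Z_-$ and put $\nu_0=u_{s_0}$. By Lemma \ref{series}(a) there is an $l'\in L$ whose entries on $I(e(u+\nu_0l))$ are as large as we like. Then $u+l'$ is admissible. The denominator of $G_{u+l'}$ is finite at $\nu_0$, and each $s\in Z_-$ with $u_s\equiv\nu_0$ modulo $\Z$ gives a pole of the numerator. So $u_{s_0}\in q+\Z$, and no other $s\in Z_-$ has this property. As $s_0$ was arbitrary, $g=1$, a contradiction.
\qed

\begin{lemma}\label{descent}
Suppose that $K'/K$ is not cyclic, that some $\Delta_F$ in the branch locus has $F=J$, and that for each $j\in J$ the cover has a single point over infinity on the $j$-line. Then $F=A$.
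\end{lemma}

{\bf Proof}. The set $F$ has more than one point, as the cover is not cyclic. So $F$ is homogeneous and indecomposable. Suppose $F\ne A$. Then the spans of $F$ and of $A\setminus F$ contain a common rational vector $\beta\ne0$. The vectors $\alpha'=\alpha-\sum_{i\notin F}s_ia_i$ which lie in $\C F$ form a non-empty affine space $\mathcal P$, stable under translation by $\C\beta$. Take $\alpha'\in\mathcal P$ very general.

By a facet form we mean a primitive integral form $\ell$ on $\Z F$ which is non-negative on $F$ and vanishes on a facet. If $\ell$ is constant on $\mathcal P$, it extends by zero on $A\setminus F$ to a facet form of $A$, and $\ell(\alpha')=\ell(\alpha)\notin\Z$. Consequently $H_F(\alpha'+u)$ is non-resonant for all $u\in\Z^r\cap\C F$.

We show that $H_F(\alpha')$ is induced from the same cover. Write $K'=K\otimes_EE'$, where $E=\C(v_j\mid j\in F)$ and $E'/E$ is finite. Let $\M_E$ be the localisation $E\otimes\M$. Finite \'etale inverse and direct images preserve semisimplicity, so $E'\otimes_E\M_E$ is semisimple. Its image in $M$ therefore lies in the unique simple submodule $\M_E$. Thus $E'$ acts on $\M_E$, and hence on
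$$\M_E\Big/\sum_{i\notin F}(\theta_i-s_i)\M_E.$$
By (I), this quotient is obtained by Fourier transform from the top direct image of $t^{-\alpha'}$ under $t\mapsto(t^{a_j})_{j\in F}$. So it is the direct sum of the modules of $H_F(\alpha'+u)$ over $E$, for $u\in(\Z^r\cap\C F)/\Z F$; see \cite[\S4]{SW09}. Loops in the orbits of the torus $\operatorname{Hom}(\Z F,\C^*)$ act on these summands by distinct characters. These loops are central, so they act trivially on the cover, whose group is primitive and not cyclic. Hence $E'$ preserves each summand.

Apply Lemma \ref{full} to $H_F(\alpha')$. The monodromy $\sigma$ around $\Delta_F=0$ permutes the sheets non-trivially, and $\operatorname{rank}(\sigma-1)\le1$. So this system has rank one over $E'$ and $\det\sigma=-1$. Then $2h(\alpha')\in\Z$ for very general $\alpha'$, which gives $h(\beta)=0$.

On the other hand, the monodromy at infinity on a $j$-line permutes $k$ lines cyclically, so the ratios of its eigenvalues are roots of unity. Let $\ell$ be a facet form with $\ell(a_j)\ne0$. Write $\alpha'=\sum\gamma_ia_i$ in a basis consisting of $a_j$ and points of the facet. Then $\gamma_j=\ell(\alpha')/\ell(a_j)$. In the notation for the system $H_F(\alpha')$, the relation $\sum\ell(a_i)b_i=0$ puts $-b_j$ in the closed cone of the $b_i$ outside this basis. By Lemma \ref{eigen}, $e(\gamma_j)$ is an eigenvalue of a large loop on the $j$-line.

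It follows that $\ell(\beta)/\ell(a_j)$ is the same for all facet forms with $\ell(a_j)\ne0$. So two facet forms whose supports in $F$ meet have the same sign at $\beta$. The facet forms span the dual of $\R F$ and $F$ is indecomposable, so all of them have the same sign at $\beta$. Thus $\beta$ or $-\beta$ is interior to the cone of $F$, and $h(\beta)\ne0$. This is a contradiction.
\qed

{\bf Proof} of Proposition \ref{induced}. Let $j\in J$. The loops in a $j$-line generate a non-trivial normal subgroup of a primitive group, so the cover of this line is a connected curve. Let $g$ be its genus, $p$ the number of points over infinity, and $\varrho$ the total ramification over $\C$. Comparing local invariants of $M$ and $M'$, we can write Proposition \ref{index} as
\begin{equation}\label{count}
km=m\varrho+\sum_{y\ {\rm finite}}\delta_y(M')+\sum_{y\mapsto\infty}\Irr_y(M').
\end{equation}
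The Riemann--Hurwitz formula gives $\varrho=k+2g+p-2$. So $g=0$ and $p\le2$.

If $p=2$ for some $j$, both sums in (\ref{count}) vanish and (b) holds. Then $M$ is regular on the line and singular only at branch points. Proposition \ref{linked} shows that $J$ contains all indices.

Now suppose $p=1$, and so $\varrho=k-1$, for every $j\in J$. We claim that the branch locus has a factor involving all variables. Its local monodromy then has $\operatorname{rank}(\sigma-1)\ge m$, and Lemma \ref{full} gives (a).

If the cover is cyclic, then $k$ is prime and each $j$-line with $j\in J$ has exactly one finite branch point. So the factors of the branch locus involve disjoint sets of variables and have degree at most one in each. They are not all variables, by Lemma \ref{gauss}(b). The claim follows from Lemma \ref{cyclic}.

If the cover is not cyclic, then by Lemma \ref{descent} it suffices to find a factor $\Delta_F$ of the branch locus with $F=J$. Suppose there is none. Take a factor with $F$ maximal under inclusion, and take $j\in J\setminus F$. By maximality, $\Delta_F$ does not divide the leading coefficient in $v_j$ of any other factor. So $\Delta_F=0$ meets $v_j=\infty$ transversally at a point outside the other components. Its local permutation therefore commutes with a $k$-cycle. It is a non-trivial power of this cycle, and contributes at least $k/2$ to the ramification. Since $\varrho=k-1$ on all lines, the maximal sets $F$ are pairwise disjoint.

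There are at least two of these sets, and the complement of the branch locus is the corresponding product. So the permutation group is generated by at least two mutually commuting subgroups, each containing a $k$-cycle. Each of them centralises a $k$-cycle and is therefore abelian. The whole group is then abelian and primitive, hence cyclic, contrary to assumption.
\qed

\begin{corollary}\label{constants}
Suppose the system is not of Kummer type, and let $\E$ be a differential subalgebra of $\End_K(M)$. Then the $K$-span of $\E^{\D_j}=\{P\in\E\mid[\D_j,P]=0\}$ is a differential subalgebra with centre $K$.
\end{corollary}

{\bf Proof}. The span is $K\otimes_{K_j}\E^{\D_j}$. It is differential because the derivations commute. Its centre is a field defined over $K_j$. If the centre were larger than $K$, it would contain a minimal $K'$ with $j\notin J$.
\qed

\section{Tensor products}
A differential subalgebra with centre $K$ corresponds to a factor in a tensor decomposition of the solution space, as a projective representation of $G$.

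\begin{proposition}\label{tensor}
Suppose the system is not of Kummer type. Let $\E\ne K$ be a differential subalgebra of $\End_K(M)$ which has centre $K$ and is regular singular. Then $\E=\End_K(M)$, the set $A$ is homogeneous, and $M$ is irreducible on every $j$-line.
\end{proposition}

{\bf Proof}. We may take $\E$ minimal with these properties. By Corollary \ref{constants}, the span of $\E^{\D_j}$ is either $K$ or $\E$. Let $J$ be the set of $j$ for which it is $K$. For $i\notin J$ the algebra $\E$ is defined over $K_i$. The set $J$ is non-empty, since all horizontal endomorphisms of $M$ are scalar.

Let $j\in J$. On a $j$-line $\E$ is a matrix algebra, by Tsen's theorem. So there $M=U_0\otimes U_1$ with $\E=\End(U_1)$, and we can take $U_1$ regular. Let $m$ and $k\ge2$ be the ranks of $U_0$ and $U_1$. The Zariski closure of the monodromy of $\E$ is a quotient of $G$, hence reductive, and the line gives a normal subgroup. So $U_1$ is semisimple. Its endomorphisms are scalar, so it is irreducible.

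For $c\in\C$ let $\mu_c$ be the largest dimension of an eigenspace of the local monodromy $\sigma_1$ of $U_1$. Then $\sum_c(k-\mu_c)\ge k$, since otherwise a set of generators would have a common eigenvector. A Jordan block of size $p$ and eigenvalue $\lambda^{-1}$ in the regular part of $U_0$ contributes
\begin{equation}\label{jordan}
\dim\ker(\sigma_1-\lambda)^p\le p\mu_c
\end{equation}
horizontal sections of $M$ at $c$. Hence $\delta_c(M)\ge m(k-\mu_c)+k\Irr_c(U_0)$. By Proposition \ref{index} all these inequalities are equalities, $M$ is regular on the line, and
$$\delta_c(M)=m(k-\mu_c).$$
In particular $\E$ has non-trivial monodromy at every finite singular point of $M$ on the line. So the singular factors that involve $v_j$ involve no $v_i$ with $i\notin J$. By Proposition \ref{linked}, $J$ contains all indices.

Every prime divisor of $(\PP^1)^N$ is met transversally by the $j$-lines for some $j$. So $M$ is regular by \cite[II.4.1]{De}, and $A$ is homogeneous by Lemma \ref{regular}.

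It remains to show that $m=1$. If not, the centraliser of $\E$ contains a second minimal algebra, to which the above applies. So the monodromy of $U_0$ is non-scalar at every finite singular point of $M$. It has two eigenvalues or a Jordan block of size at least two. Equality in (\ref{jordan}) then gives $k\ge2\mu_c$, and so $\delta_c(M)\ge n/2\ge2$. Each $j$-line therefore has at most two finite singular points.

If $a_j$ is a vertex, one of these is $v_j=0$, by (II). So each vertex lies in at most one face $F$ with $|F|>1$ that gives a singular factor. Faces which meet have a common vertex, so these faces are pairwise disjoint. By Proposition \ref{linked} there is only one, and it is $A$. Lemma \ref{full} now gives a point with $\delta_c(M)=1$, a contradiction.
\qed

\begin{corollary}\label{oneline}
Suppose the system is not of Kummer type and $M$ is regular singular on a $j$-line for some $j$. Then $A$ is homogeneous, and $M$ is irreducible on the $i$-lines for all $i$.
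\end{corollary}

{\bf Proof}. Let $\E$ be the centraliser of the span of $\End_K(M)^{\D_j}$. By Corollary \ref{constants} it has centre $K$, and $\E^{\D_j}=K_j$. On the line, $M$ is a direct sum of copies of a connection $U$ with $\End(U)=\E$. By Corollary \ref{two}(a), $U$ does not have rank one. So $\E\ne K$, and it suffices to show that $\E$ is regular.

Let $\E'$ be the regular differential algebra with the same monodromy as $\E$. The two are isomorphic on $j$-lines. So after a finite extension of $K_j$ we can identify them as algebras with derivation $\D_j$. The two actions of $\D_i$ then differ by an inner derivation $[P,\cdot]$, with $P$ of trace zero. Both commute with $\D_j$, so $P$ is a $\D_j$-constant and must vanish. Thus $\E\cong\E'$ over a finite extension of $K$, and $\E$ is regular.
\qed

\section{Monomial systems}
In this section $A$ is homogeneous, the system is not of Kummer type, and $M$ has rank one over a minimal differential subfield $K'$. The monodromy group then consists of monomial matrices.

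\begin{proposition}\label{monomial}
If $\alpha\in\Q^r$, then all solutions are algebraic. Otherwise the system is of root type.
\end{proposition}

By (\ref{count}), the cover of a $j$-line has genus $0$. Either it has two points over infinity and $M'$ has no other singularity, or it has one and $M'$ has exactly one other singularity. In both cases there is a coordinate $z$ in which $v_j$ is a Laurent polynomial and $M'$ has the monodromy of $z^{\lambda_j}$, for some $\lambda_j\in\C$.

Let $\rho$ be generic. The cycles of $g_j$ on the sheets correspond to the components of the inverse image of the circle $|v_j|=t^{\rho_j}$. These are simple closed curves in the $z$-plane. A curve of degree $p$ over the circle, with winding number $\varepsilon\in\{0,\pm1\}$ around $z=0$, gives the eigenvalues $x_j$ with
\begin{equation}\label{cycle}
x_j^p=e(\varepsilon\lambda_j).
\end{equation}

Suppose $\alpha\in\Q^r$. Then the points of $\Sigma_\rho$ are torsion points. Applying (\ref{cycle}) to a large circle gives $\lambda_j\in\Q$. So the monodromy group of a $j$-line is finite. It is normal, and it is irreducible by Corollary \ref{oneline}. Hence the full monodromy group is finite modulo scalars, and Corollary \ref{two}(b) proves the first assertion.

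From now on $\alpha\notin\Q^r$. Choose a $\Q$-linear map $\tau:\C\to\Q$ with $\tau(1)=0$ and $\tau(\alpha)\ne0$. For $x=e(\gamma)\in X$ put $w(x)=\tau(\gamma)$. This is a point of the $d$-dimensional affine space
$$W=\{w\in\R^N\mid Aw=\tau(\alpha)\},$$
which does not contain $0$. We compare the divisors $D_j$ with the hyperplanes $w_j=0$ in $W$. In either arrangement, a {\it vertex} is a point at which $d$ members with independent $b_j$ meet.

\begin{lemma}\label{cosets}
{\rm(a)} Every vertex $x\in X$ lies on exactly $d$ of the divisors $D_j$.

{\rm(b)} The set of $x\in\Sigma_\rho$ with $w_j(x)>0$ is empty or a coset of a finite subgroup of $X_0$. On this coset $w$ is constant and $x_j$ is injective. The same holds for $w_j(x)<0$.

{\rm(c)} Let $\rho,\rho'$ be generic and differ only in the $j$-th coordinate. If $x\in\Sigma_\rho$, $x'\in\Sigma_{\rho'}$ and $w_j(x)=w_j(x')\ne0$, then $x\in\Sigma_{\rho'}$.
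\end{lemma}

{\bf Proof}. (a) Commuting monomial matrices are simultaneously diagonalisable, so $|\Sigma_\rho|=n$ by Lemma \ref{eigen}. The set $\Sigma_\rho$ is the union of the sets $\bigcap_{i\in I}D_i$, over the bases $(b_i)_{i\in I}$ whose cone contains $\rho$. These $I$ are the complements of the simplices of a triangulation of $A$, and each intersection has as many points as the volume of its simplex (see \cite{GKZ89}, \cite[\S4]{B11}). The volumes add up to $n$, so the union is disjoint. If a vertex lay on more than $d$ divisors, some generic $\rho$ would lie in the cones of two bases taken from $I(x)$. This contradicts disjointness.

(b) Each component of the region $|v_j|>t^{\rho_j}$ in the $z$-sphere contains a pole of $v_j$, that is, $0$ or $\infty$. A curve with $\varepsilon=1$ must bound the component containing $\infty$ and separate it from $0$. So there is at most one such curve, and likewise for $\varepsilon=-1$. By (\ref{cycle}) we have $w_j=\varepsilon\tau(\lambda_j)/p$, so at most one cycle of $g_j$ has $w_j>0$.

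The joint eigenvalues belonging to one orbit of $g_1,\ldots,g_N$ on the sheets form a coset of a finite group, on which $w$ is constant. Hence our cycle is a full orbit. Its eigenvalues $x_j$ are distinct by (\ref{cycle}).

(c) The curves belonging to $x$ and $x'$ have the same $\varepsilon$ and the same $p$. They bound an annulus in $\C^*$, on which $v_j$ has no zeros by the argument principle. So $v_j$ maps it properly onto the annulus between the two circles. This map is unramified, by Euler characteristics. As the other coordinates run over their torus, which avoids the special lines, these annuli form a family on which $M'$ is non-singular. The two orbits therefore give isomorphic representations of $g_1,\ldots,g_N$.
\qed

\begin{lemma}\label{lines}
Let $I_0$ consist of $d-1$ indices with independent $b_i$. Let $l$ generate the group of elements of $L$ which vanish on $I_0$, and let $Z_+$, $Z_-$ be its positive and negative support. For $i\in Z_+\cup Z_-$ let $P_i$ be the point where the hyperplane $w_i=0$ meets the line $\{w\in W\mid w_s=0,\ s\in I_0\}$. Then $P_i\ne P_{i'}$ for $i\in Z_+$ and $i'\in Z_-$, and there are at most three distinct points $P_i$.
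\end{lemma}

{\bf Proof}. Take generic $\rho$ and $\rho'$ near an interior point of the cone of the $b_s$ with $s\in I_0$, such that $\rho\cdot l>0>\rho'\cdot l$. Then $\Sigma_\rho$ contains the vertices defined by $I_0\cup\{i\}$ for all $i\in Z_+$, and $w$ maps them to $P_i$. The same holds for $\rho'$ and $Z_-$.

Suppose $P_i=P_{i'}$ with $i\in Z_+$ and $i'\in Z_-$. Assume first that $w_j\ne0$ at this point for some $j$ with $l_j\ne0$. Then we can let $\rho$ and $\rho'$ differ only in the $j$-th coordinate. By Lemma \ref{cosets}(c), the vertices defined by $I_0\cup\{i\}$ lie in $\Sigma_{\rho'}$. This contradicts Lemma \ref{cosets}(a).

Otherwise all the points $P_s$ coincide, and $w_j\ne0$ there for some $j$ with $l_j=0$. A component of $\bigcap_{s\in I_0}D_s$ meets the $D_s$ with $s\in Z_+$ in $\sum_{s\in Z_+}l_s\ge2$ distinct points of $\Sigma_\rho$. These have the same $w$ and the same $x_j$, contrary to Lemma \ref{cosets}(b).

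Finally, suppose $P_i\ne P_{i'}$ with both $i$ and $i'$ in $Z_+$. By Lemma \ref{cosets}(b), no $w_j$ has the same strict sign at these two points. So every $P_j$ lies on the segment between them. The same holds for $Z_-$. Each of $Z_+$ and $Z_-$ thus gives at most two points. If both gave two, the pairs would coincide, which we have excluded.
\qed

{\bf Proof} of Proposition \ref{monomial} for $\alpha\notin\Q^r$. Put two indices in the same class if the corresponding functions $w_j$ on $W$ are positive multiples of each other.

Exactly $d$ classes vanish at each vertex of $W$. Indeed, consider the $b_j$ of the hyperplanes through the vertex. By Lemma \ref{lines}, no hyperplane spanned by some of them has others on both sides. So all of them have non-negative coordinates in a basis chosen among them. If one had two positive coordinates, then together with the remaining $d-2$ basis vectors it would span a hyperplane separating two basis vectors. So each lies on the half-line of a basis vector.

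Let $\nu$ be a class, and let $\chi$ be a character whose weight is the primitive vector on its half-line. The divisor $D^\nu=\sum_{j\in\nu}D_j$ is reduced by Lemma \ref{cosets}(a). It equals $\chi^{-1}(T)$ for a finite set $T\subset\C^*$. Choose a vertex $P\in W$ with classes $\nu_1=\nu,\nu_2,\ldots,\nu_d$, and a generic $\rho$ in the cone of their half-lines. Then
$$D^{\nu_1}\cap\cdots\cap D^{\nu_d}=\{x\in\Sigma_\rho\mid w(x)=P\}.$$
Since $P\ne0$, Lemma \ref{cosets}(b) shows that this set is a coset of a finite group. Its image under $\chi$ is $T$. So $T$ is a coset of a finite subgroup of $\C^*$, and $D^\nu$ is the divisor $\chi_\nu=1$ of a single character $\chi_\nu$, of weight $\sum_{j\in\nu}b_j$.

Apply Lemma \ref{merge} to the $\chi_\nu$. The resulting set $A'$ is homogeneous, and by Lemma \ref{lines} its circuits have at most three elements. Any two of its points lie in a circuit, so the line joining them contains a third point. Two different such lines through a common point would give a circuit with four elements. Hence $A'$ is collinear. So it has rank two, and there are $d+2$ classes.

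By Lemma \ref{gauss}(a) the cover descends to $Y$, and $H_{A'}(\alpha')$ is monomial as well. The cover of $Y$ is ramified, since otherwise $K'=K(v^\kappa)$ and the system would be of Kummer type. The only singular factor of $A'$ which is not a variable involves all variables. Its local monodromy $\sigma$ permutes the sheets non-trivially and has $\operatorname{rank}(\sigma-1)\le1$, so $\det\sigma=-1$. Lemma \ref{full} gives $h(\alpha')\in\Z$, that is, $\prod\chi_\nu=1$.
\qed

\section{Absolutely irreducible systems}\label{proofs}
{\bf Proof} of Theorem \ref{main}. In cases 1 and 2 the system is not absolutely irreducible, by Proposition \ref{suff}. In case 3 this is clear, since $n\ge2$.

Conversely, suppose the system is neither absolutely irreducible nor of Kummer type. Let $V$ be its solution space. The commutant of the reductive group $G^0$ in $\End(V)$ is larger than $\C$ and is stable under $G$. It corresponds to a differential subalgebra $\E\ne K$ of $\End_K(M)$. This algebra has finite Galois group, so it is regular.

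If $\E$ has centre $K$, Proposition \ref{tensor} shows that $A$ is homogeneous and that $G^0$ acts by scalars. By Corollary \ref{two}(b), all solutions are algebraic.

Otherwise the centre contains a minimal subfield $K'\ne K$, and Proposition \ref{induced} applies. In its case (b), $M$ is regular on a $j$-line. By Corollary \ref{oneline}, $A$ is homogeneous and $M$ is irreducible on that line. Then $M'$ restricts to an irreducible regular connection on $\C^*$, which has rank one. So case (a) always holds, and Proposition \ref{monomial} finishes the proof.
\qed

{\bf Proof} of Theorem \ref{onevar}. The system is non-resonant by Theorem \ref{known}, and it is not of Kummer type. It is regular, so $G$ is the Zariski closure of the monodromy group. Let $H$ be the closure of the monodromy group of a $j$-line. It is normal in $G$, and irreducible by Corollary \ref{oneline}.

The commutant of $H^0$ in $\End(V)$ is a semisimple $G$-stable algebra. Its central idempotents commute with $G^0$, so its centre is $\C$. By Proposition \ref{tensor} it is $\C$ or $\End(V)$. In the second case $H$ is finite modulo scalars, so the connected group $G^0$, which normalises $H$, centralises it. Then $G^0$ consists of scalars, which is impossible. So the commutant is $\C$, and the reductive group $H^0$ is irreducible.
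\qed

\begin{thebibliography}{99}
\bibitem{Ad} A.~Adolphson, Hypergeometric functions and rings generated by monomials, Duke Math. J. 73 (1994), 269--290.
\bibitem{B10} F.~Beukers, Algebraic A-hypergeometric functions, Invent. Math. 180 (2010), 589--610.
\bibitem{B11} F.~Beukers, Irreducibility of A-hypergeometric systems, Indag. Math. 21 (2011), 30--39.
\bibitem{BH} F.~Beukers, G.~Heckman, Monodromy for the hypergeometric function ${}_nF_{n-1}$, Invent. Math. 95 (1989), 325--354.
\bibitem{De} P.~Deligne, \'Equations diff\'erentielles \`a points singuliers r\'eguliers, Lecture Notes in Math. 163, Springer, 1970.
\bibitem{GKZ89} I.M.~Gel'fand, A.V.~Zelevinsky, M.M.~Kapranov, Hypergeometric functions and toral manifolds, Funct. Anal. Appl. 23 (1989), 94--106.
\bibitem{GKZ90} I.M.~Gel'fand, M.M.~Kapranov, A.V.~Zelevinsky, Generalized Euler integrals and A-hypergeometric functions, Adv. Math. 84 (1990), 255--271.
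\bibitem{GK} Y.~Goto, K.~Koike, Picard--Vessiot groups of Lauricella's hypergeometric systems $E_C$ and Calabi--Yau varieties arising integral representations, arXiv:1807.10890.
\bibitem{Ho} R.~Hotta, Equivariant D-modules, arXiv:math/9805021.
\bibitem{Ka} N.M.~Katz, Exponential sums and differential equations, Ann. of Math. Studies 124, Princeton, 1990.
\bibitem{LS} F.~Loeser, C.~Sabbah, \'Equations aux diff\'erences finies et d\'eterminants d'int\'egrales de fonctions multiformes, Comment. Math. Helv. 66 (1991), 458--503.
\bibitem{Sai} M.~Saito, Irreducible quotients of A-hypergeometric systems, Compos. Math. 147 (2011), 613--632.
\bibitem{Sas} T.~Sasaki, Picard--Vessiot group of Appell's system of hypergeometric differential equations and infiniteness of monodromy group, Kumamoto J. Sci. (Math.) 14 (1980).
\bibitem{SW08} M.~Schulze, U.~Walther, Irregularity of hypergeometric systems via slopes along coordinate subspaces, Duke Math. J. 142 (2008), 465--509.
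\bibitem{SW09} M.~Schulze, U.~Walther, Hypergeometric D-modules and twisted Gau\ss--Manin systems, J. Algebra 322 (2009), 3392--3409.
\bibitem{SW12} M.~Schulze, U.~Walther, Resonance equals reducibility for A-hypergeometric systems, Algebra Number Theory 6 (2012), 527--537.
\bibitem{St} B.~Sturmfels, Solving algebraic equations in terms of A-hypergeometric series, Discrete Math. 210 (2000), 171--181.
\end{thebibliography}

\end{document}
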